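\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}
\title[Sharp Gap of the SUSY Non-Abelian Landau Problem]{The Sharp Spectral Gap of the ${\cal N}=1$ Supersymmetric Non-Abelian Landau Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ${\cal N}=1$ supersymmetric Landau problem is considered for a uniform magnetic field together with an arbitrary constant non-abelian potential, in any $n$-dimensional unitary representation of any compact gauge group. The gap above the zero energy level is proved to be at least the lowest eigenvalue of an explicit $n\times n$ tridiagonal matrix, which depends only on the eigenvalues of the field strength. The bound is positive at every coupling, and all cases of equality are found. For the defining representation of SU($n$), and for SU(2) with any isospin, the set of gaps compatible with a given field strength is determined exactly. Optimal bounds which are independent of the representation, or which involve only the norm of the potential, are deduced.
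\end{abstract}

\section{Introduction}

A coloured particle in a Yang--Mills background obeys the Wong equations \cite{Wong}. Their ${\cal N}=1$ supersymmetric extension was quantized by Fanuel, Govaerts, Avossevou and Dossa \cite{FGAD}, who obtained the spectrum of the associated Landau problem in one case: an SU(2) doublet in a uniform U(1) field and a rotationally symmetric constant non-abelian potential. Like the solvable models of Refs.~\cite{Estienne,Burrello,DeNittis}, this system is of the Jaynes--Cummings type and reduces to $2\times2$ matrices. Without rotational symmetry the reduction fails. The doublet then gives a generalized Rabi model \cite{TomkaRabi}, whose supersymmetry and zero modes were described by Tomka, Pletyukhov and Gritsev \cite{Tomka}. For more than two colours, zero modes have been constructed in general non-abelian backgrounds \cite{Clark} and in the related models of multilayer graphene \cite{Min,Kailasvuori}.

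Any projection onto the lowest Landau level also requires control of the gap above it. The general estimate available is the one given by the Lichnerowicz formula \cite{Lichnerowicz}. It becomes empty as soon as the field strength has a non-positive eigenvalue, that is, as soon as the non-abelian field is as strong as the abelian one. Moreover the field strength does not determine the spectrum, since inequivalent potentials can share the same field strength. This is the Wu--Yang ambiguity \cite{WuYang,Brown}.

The present work gives the optimal lower bound on the gap in terms of the field strength. It holds for every compact gauge group, every representation and every constant potential, with no assumption of symmetry or weak coupling. To our knowledge it is new even for the doublet, where it shows that the background of Ref.~\cite{FGAD} has the smallest gap among all constant potentials with the same field strength.

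The result is of the Faber--Krahn type, and the proof compares an arbitrary state with one whose Schmidt coefficients are arranged in decreasing order along the Fock basis. This rearrangement was used for Gaussian channels by De~Palma, Trevisan and Giovannetti \cite{DePalma}, and recently for localization operators by Abreu \cite{Abreu}. The role of the isoperimetric inequality is played by a trace inequality familiar from non-commutative solitons \cite{GHS}. The new step is an identity which combines that inequality with Ky Fan's inequality in colour space without any loss. The result is stated and proved in Section~3 and made explicit in Section~4. Inhomogeneous abelian fields and potentials of prescribed norm are treated in the Appendices.

\section{Hamiltonian and Supersymmetry}

Let the gauge group be U(1)$\times K$, with $K$ compact and acting unitarily on $\mathbb{C}^{n}$. We consider the planar backgrounds
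\begin{eqnarray}
A_{i}=-\frac{1}{2}B\epsilon_{ij}x_{j}\,\mathbb{I}+W_{i},\qquad B>0,\label{potential}
\end{eqnarray}
where $W_{1}$ and $W_{2}$ are any constant hermitian matrices in the representation of the Lie algebra. With $\Pi_{i}=p_{i}-A_{i}$ one has $[\Pi_{1},\Pi_{2}]=\rmi\hbar G$, the field strength being
\begin{eqnarray}
G=B\,\mathbb{I}-\frac{\rmi}{\hbar}[W_{1},W_{2}].
\end{eqnarray}
In particular $B=\Tr G/n$. Up to conventions, the supercharge and the Hamiltonian of Ref.~\cite{FGAD} are
\begin{eqnarray}
Q=\frac{\sigma_{1}\Pi_{1}+\sigma_{2}\Pi_{2}}{\sqrt{2m}},\qquad H=Q^{2}=\frac{\Pi_{1}^{2}+\Pi_{2}^{2}-\hbar\sigma_{3}G}{2m}.
\end{eqnarray}
Let $\pi_{i}=\Pi_{i}+W_{i}$ be the abelian kinetic momenta, and put
\begin{eqnarray}
a=\frac{\pi_{1}+\rmi\pi_{2}}{\sqrt{2\hbar B}},\qquad T=\frac{W_{1}-\rmi W_{2}}{\sqrt{2\hbar B}},\qquad \omega_{c}=\frac{B}{m}.\label{aT}
\end{eqnarray}
Then $[a,a^{\dagger}]=1$ and $H=\hbar\omega_{c}\,\mathrm{diag}(h_{B},h_{F})$, with
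\begin{eqnarray}
\fl h_{B}=(a^{\dagger}-T)(a-T^{\dagger}),\qquad h_{F}=(a-T^{\dagger})(a^{\dagger}-T),\qquad [T,T^{\dagger}]=\mathbb{I}-\frac{G}{B}.\label{partners}
\end{eqnarray}
All groups and representations are covered at once by letting $T$ be an arbitrary complex $n\times n$ matrix.

The guiding centre commutes with $H$ and only supplies the usual Landau degeneracy. We factor it out and work in ${\cal F}\otimes\mathbb{C}^{n}$, where ${\cal F}$ is the Fock space of $a$ with basis $|0\rangle,|1\rangle,\dots$ Since $T$ is bounded, $h_{B}$ and $h_{F}$ have discrete spectra there, and their non-zero eigenvalues coincide by supersymmetry. Solving $(a-T^{\dagger})\psi=0$ recursively in the Fock basis shows that $h_{B}$ has exactly $n$ independent zero modes,
\begin{eqnarray}
\psi_{v}=\sum_{k\geq0}\frac{1}{\sqrt{k!}}\,|k\rangle\otimes(T^{\dagger})^{k}v,\qquad v\in\mathbb{C}^{n}.\label{zeromodes}
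\end{eqnarray}
The lowest eigenvalue of $h_{F}$ is
\begin{eqnarray}
\Delta(T)=\min_{f\neq0}\frac{\|(a^{\dagger}-T)f\|^{2}}{\|f\|^{2}},\label{gap}
\end{eqnarray}
where $f$ runs over the domain of $a^{\dagger}$. It will be shown to be positive, so that the gap of $H$ is $\hbar\omega_{c}\Delta(T)$.

The quantity $\Delta(T)$ is invariant under unitary conjugation of $T$. It is also invariant under $T\to T+\mu\mathbb{I}$ with $\mu\in\mathbb{C}$, which is undone by a displacement of the oscillator. Hence $\Delta(T)=1$ whenever $T$ is normal, which is the abelian case $[W_{1},W_{2}]=0$. By the triangle inequality in \eref{gap},
\begin{eqnarray}
\big|\sqrt{\Delta(T)}-\sqrt{\Delta(T')}\big|\leq\|T-T'\|,\label{Lipschitz}
\end{eqnarray}
where the norm of a matrix is always its operator norm.

\section{Spectral Gap and Field Strength}

Assume from now on that $[T,T^{\dagger}]\neq0$. Let $b_{1}\geq\dots\geq b_{n}$ be the eigenvalues of $[T,T^{\dagger}]=\mathbb{I}-G/B$, and define the gauge invariant sums
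\begin{eqnarray}
\tau_{k}=b_{1}+\dots+b_{k},\qquad \tau_{0}=\tau_{n}=0.
\end{eqnarray}
The sequence $\tau_{k}$ is concave and not identically zero, so $\tau_{k}>0$ for $0<k<n$. Let $J$ be the real symmetric tridiagonal $n\times n$ matrix with
\begin{eqnarray}
J_{kk}=k+\tau_{k-1},\qquad J_{k,k+1}=-\sqrt{k\tau_{k}}.\label{Jacobi}
\end{eqnarray}
Its quadratic form is
\begin{eqnarray}
\xi^{\rm T}J\xi=\sum_{k=1}^{n-1}\big(\sqrt{k}\,\xi_{k}-\sqrt{\tau_{k}}\,\xi_{k+1}\big)^{2}+n\xi_{n}^{2},\label{Jform}
\end{eqnarray}
so its lowest eigenvalue $\lambda=\lambda(\tau)$ is positive. Finally, let $T_{\tau}$ be the weighted shift whose only non-zero entries are $(T_{\tau})_{k,k+1}=\sqrt{\tau_{k}}$. It satisfies $[T_{\tau},T_{\tau}^{\dagger}]=\mathrm{diag}(b_{1},\dots,b_{n})$.

Our main result is the following.
\begin{enumerate}
\item {\it For every such matrix $T$,}
\begin{eqnarray}
\lambda(\tau)\leq\Delta(T)<1.\label{main}
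\end{eqnarray}
\item {\it The equality $\Delta(T)=\lambda(\tau)$ holds if and only if $T$ is unitarily equivalent to $T_{\tau}+\mu\mathbb{I}$ for some $\mu\in\mathbb{C}$.}
\item {\it As $T$ runs over the traceless matrices with a given commutator $[T,T^{\dagger}]$, the gap $\Delta(T)$ takes every value in $[\lambda(\tau),1)$.}
\end{enumerate}
For comparison, the Lichnerowicz formula reads $h_{F}=h_{B}+G/B$ and gives $\Delta(T)\geq1-b_{1}$. We shall see that $\lambda(\tau)>1-b_{1}$ always. The remainder of this section proves (i)--(iii).

\subsection{Ground State of the Tridiagonal Matrix}

By the Perron--Frobenius theorem, $\lambda$ is a simple eigenvalue of $J$ with an eigenvector $y$ whose components are all positive. Define
\begin{eqnarray}
\fl \rho_{k}=\sqrt{\frac{k}{\tau_{k}}}\,\frac{y_{k+1}}{y_{k}}\quad(0<k<n),\qquad \rho_{0}=\rho_{n}=1,\qquad u_{k}=k-\tau_{k}\rho_{k}\quad(0\leq k\leq n).
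\end{eqnarray}
Dividing the $k$th component of $Jy=\lambda y$ by $y_{k}$ gives
\begin{eqnarray}
u_{k}-\frac{u_{k-1}}{\rho_{k-1}}=\lambda,\qquad 1\leq k\leq n.\label{Riccati}
\end{eqnarray}
We need the two properties
\begin{eqnarray}
u_{k}>0\quad(1\leq k\leq n),\qquad 0<\rho_{k}<1\quad(0<k<n).\label{signs}
\end{eqnarray}
The first follows by induction from \eref{Riccati}, because $u_{0}=0$ and $\lambda>0$.

For the second, put $d_{k}=\lambda-1+b_{k}$ and rewrite \eref{Riccati} as
\begin{eqnarray}
d_{k}=\tau_{k}(1-\rho_{k})-(k-1)\frac{1-\rho_{k-1}}{\rho_{k-1}}.
\end{eqnarray}
After multiplication by the positive weights defined by $w_{1}=1$ and $w_{k+1}=w_{k}\tau_{k}\rho_{k}/k$, these equations telescope:
\begin{eqnarray}
\sum_{l=1}^{k}w_{l}d_{l}=w_{k}\tau_{k}(1-\rho_{k}).\label{telescope}
\end{eqnarray}
The sum vanishes for $k=n$. Since $d_{l}$ is non-increasing and not constant, this forces $d_{1}>0>d_{n}$. Now let $0<k<n$. If $d_{k}\geq0$, the left hand side of \eref{telescope} is at least $w_{1}d_{1}>0$. If $d_{k}<0$, it equals $-\sum_{l>k}w_{l}d_{l}>0$. In both cases $\rho_{k}<1$, which proves \eref{signs}. The inequality $d_{1}>0$ is the announced relation $\lambda>1-b_{1}$.

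\subsection{Schmidt Decomposition and Trace Inequalities}

Any state $f$ in the domain of $a^{\dagger}$ can be written as
\begin{eqnarray}
f=\sum_{k=1}^{n}\xi_{k}\,e_{k}\otimes v_{k},\qquad \xi_{1}\geq\dots\geq\xi_{n}\geq\xi_{n+1}:=0,
\end{eqnarray}
where the $v_{k}$ form an orthonormal basis of $\mathbb{C}^{n}$ and the $e_{k}$ are orthonormal in ${\cal F}$. Those $e_{k}$ with $\xi_{k}>0$ are linear combinations of the colour components of $f$, and hence lie in the domain of $a^{\dagger}$. We choose the others in that domain as well. For $1\leq i,j\leq n$ set
\begin{eqnarray}
\fl \alpha_{ij}=\langle e_{i},a^{\dagger}e_{j}\rangle,\qquad t_{ij}=\langle v_{j},Tv_{i}\rangle,\qquad \varepsilon_{j}=\|a^{\dagger}e_{j}\|^{2}-\sum_{i=1}^{n}|\alpha_{ij}|^{2}\geq0.
\end{eqnarray}
Note the order of the indices in $t_{ij}$. Decomposing $(a^{\dagger}-T)f$ along the vectors $e_{i}\otimes v_{j}$ and their orthogonal complement gives
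\begin{eqnarray}
\|(a^{\dagger}-T)f\|^{2}=\sum_{i,j=1}^{n}|\xi_{j}\alpha_{ij}-\xi_{i}t_{ij}|^{2}+\sum_{j=1}^{n}\varepsilon_{j}\xi_{j}^{2}.\label{energy}
\end{eqnarray}

For $1\leq k\leq n$ introduce the net flows out of the first $k$ indices,
\begin{eqnarray}
\Phi_{k}=\sum_{j\leq k<i}\big(|\alpha_{ij}|^{2}-|\alpha_{ji}|^{2}\big)+\sum_{j\leq k}\varepsilon_{j},\\
\Psi_{k}=\sum_{j\leq k<i}\big(|t_{ij}|^{2}-|t_{ji}|^{2}\big).
\end{eqnarray}
In both double sums the restriction $i>k$ may be dropped, because the terms with $i,j\leq k$ cancel. Bessel's inequality $\sum_{i}|\alpha_{ji}|^{2}\leq\|ae_{j}\|^{2}$ then yields
\begin{eqnarray}
\Phi_{k}\geq\sum_{j\leq k}\big(\|a^{\dagger}e_{j}\|^{2}-\|ae_{j}\|^{2}\big)=k,\label{fluxa}\\
\Psi_{k}=\sum_{j\leq k}\langle v_{j},[T,T^{\dagger}]v_{j}\rangle\leq\tau_{k}.\label{fluxT}
\end{eqnarray}
The last step is Ky Fan's principle \cite{Fan}: the trace of a hermitian matrix over a $k$-dimensional subspace is at most the sum of its $k$ largest eigenvalues.

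\subsection{The Lower Bound}

We combine \eref{fluxa} and \eref{fluxT} using the multipliers $r_{k}$ and $\rho_{k}r_{k}$, where
\begin{eqnarray}
r_{k}=\max\big\{\xi_{k}^{2}-\xi_{k+1}^{2}/\rho_{k},\,0\big\},\qquad 1\leq k\leq n.
\end{eqnarray}
By \eref{signs}, $0\leq r_{k}\leq\xi_{k}^{2}-\xi_{k+1}^{2}$. For $j<i\leq n$ let
\begin{eqnarray}
P_{ji}=\sum_{k=j}^{i-1}r_{k},\qquad R_{ji}=\sum_{k=j}^{i-1}\rho_{k}r_{k},
\end{eqnarray}
and consider the two hermitian forms on $\mathbb{C}^{2}$
\begin{eqnarray}
M^{+}_{ji}(\alpha,t)=|\xi_{j}\alpha-\xi_{i}t|^{2}-P_{ji}|\alpha|^{2}+R_{ji}|t|^{2},\\
M^{-}_{ji}(\alpha,t)=|\xi_{i}\alpha-\xi_{j}t|^{2}+P_{ji}|\alpha|^{2}-R_{ji}|t|^{2}.
\end{eqnarray}

Both forms are non-negative. To see this, abbreviate $P=P_{ji}$ and $R=R_{ji}$. If $P=0$, then $R=0$ and the forms are squares. Otherwise $0<R<P$. Whenever $r_{k}>0$ we have
\begin{eqnarray}
\xi_{k}^{2}-\xi_{k+1}^{2}=r_{k}+(\rho_{k}^{-1}-1)\,\xi_{k+1}^{2},\label{step}
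\end{eqnarray}
and for the other values of $k$ the left hand side is non-negative. Summing over $j\leq k<i$, and marking by a prime the restriction to $r_{k}>0$, we obtain
\begin{eqnarray}
\xi_{j}^{2}-\xi_{i}^{2}\geq P+\xi_{i}^{2}\,{\sum_{k}}'(\rho_{k}^{-1}-1)\geq P+\xi_{i}^{2}\Big(\frac{P}{R}-1\Big).\label{chain}
\end{eqnarray}
The second inequality holds because $P/R-1$ is the mean of the positive numbers $\rho_{k}^{-1}-1$ with weights $\rho_{k}r_{k}$. The determinants of the two forms therefore satisfy
\begin{eqnarray}
\det M^{+}_{ji}=R\xi_{j}^{2}-P\xi_{i}^{2}-PR\geq0,\label{detplus}\\
\det M^{-}_{ji}=\det M^{+}_{ji}+(P-R)(\xi_{j}^{2}+\xi_{i}^{2})>0.\label{detminus}
\end{eqnarray}
Each form has a positive diagonal entry, namely $\xi_{i}^{2}+R$ and $\xi_{i}^{2}+P$ respectively. Thus, for $P>0$, the form $M^{+}_{ji}$ is non-negative and $M^{-}_{ji}$ is positive definite.

The bound now follows from the identity
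\begin{eqnarray}
\fl \|(a^{\dagger}-T)f\|^{2}-\lambda\|f\|^{2}=\sum_{j}\xi_{j}^{2}|\alpha_{jj}-t_{jj}|^{2}
+\sum_{j<i}\Big[M^{+}_{ji}(\alpha_{ij},t_{ij})+M^{-}_{ji}(\alpha_{ji},t_{ji})\Big]\nonumber\\
+\sum_{j}\varepsilon_{j}\Big(\xi_{j}^{2}-\sum_{k\geq j}r_{k}\Big)
+\sum_{k}r_{k}\Big[(\Phi_{k}-k)+\rho_{k}(\tau_{k}-\Psi_{k})\Big]\nonumber\\
+\sum_{k}u_{k}\Big[r_{k}-\big(\xi_{k}^{2}-\xi_{k+1}^{2}/\rho_{k}\big)\Big].\label{identity}
\end{eqnarray}
To verify it, exchange the order of summation in the terms containing $P_{ji}$ and $R_{ji}$. By \eref{energy}, the first three sums add up to
\begin{eqnarray*}
\|(a^{\dagger}-T)f\|^{2}-\sum_{k}r_{k}(\Phi_{k}-\rho_{k}\Psi_{k}).
\end{eqnarray*}
Adding the fourth sum replaces the subtracted term by $\sum_{k}u_{k}r_{k}$. Adding the fifth replaces it by
\begin{eqnarray*}
\sum_{k}u_{k}\Big(\xi_{k}^{2}-\frac{\xi_{k+1}^{2}}{\rho_{k}}\Big)=\sum_{k}\Big(u_{k}-\frac{u_{k-1}}{\rho_{k-1}}\Big)\xi_{k}^{2}=\lambda\|f\|^{2},
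\end{eqnarray*}
where \eref{Riccati} has been used.

Every term on the right hand side of \eref{identity} is non-negative. For the second sum this has just been shown. For the third it follows by summing $r_{k}\leq\xi_{k}^{2}-\xi_{k+1}^{2}$, for the fourth from \eref{fluxa} and \eref{fluxT}, and for the fifth from $u_{k}>0$. Hence $\Delta(T)\geq\lambda(\tau)$.

\subsection{The Case of Equality}

For $T=T_{\tau}$, take for $v_{k}$ the standard basis and put $f=\sum_{k}y_{k}|k-1\rangle\otimes v_{k}$. Then $\|(a^{\dagger}-T)f\|^{2}=y^{\rm T}Jy=\lambda\|f\|^{2}$. Together with the invariances of $\Delta$, this proves that the condition in (ii) is sufficient.

Conversely, suppose that $\Delta(T)=\lambda$, and let $f$ be a minimizer in \eref{gap}. Define $q$ by $\xi_{q}>0=\xi_{q+1}$, so that $r_{q}>0$. Every term in \eref{identity} vanishes. The fifth sum then shows that \eref{step} holds for all $k$, and therefore
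\begin{eqnarray}
\xi_{j}^{2}-\xi_{i}^{2}=\sum_{k=j}^{i-1}r_{k}+\sum_{k=j}^{i-1}(\rho_{k}^{-1}-1)\,\xi_{k+1}^{2},\qquad j<i\leq n+1.\label{exact}
\end{eqnarray}
Three facts follow.
\begin{itemize}
\item[(a)] If $j<q$, then $\varepsilon_{j}=0$. Indeed, \eref{exact} with $i=n+1$ shows that the coefficient of $\varepsilon_{j}$ in the third sum of \eref{identity} is positive.
\item[(b)] If $j<i$ and $P_{ji}>0$, then $\alpha_{ji}=t_{ji}=0$, because $M^{-}_{ji}$ is positive definite.
\item[(c)] If $j<q$, $i\geq j+2$ and $P_{ji}>0$, then $\alpha_{ij}=t_{ij}=0$. Indeed, the last sum in \eref{exact} is strictly larger than $\xi_{i}^{2}\max_{j\leq k<i}(\rho_{k}^{-1}-1)$: for $\xi_{i}>0$ it has at least two positive terms, and for $\xi_{i}=0$ its first term is positive. Hence \eref{detplus} is strict and $M^{+}_{ji}$ is positive definite.
\end{itemize}

We next show that $r_{k}>0$ for every $k<q$. Suppose instead that $r_{k}=0$, so that $\xi_{k+1}^{2}=\rho_{k}\xi_{k}^{2}$, and consider the pairs $j\leq k<i$. If $P_{ji}>0$, then $i\geq j+2$, and by (b) and (c) the pair contributes neither to $\Phi_{k}$ nor to $\Psi_{k}$. If $P_{ji}=0$, then $i\leq q$, and the vanishing of the terms $M^{\pm}_{ji}$ gives
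\begin{eqnarray*}
|\alpha_{ij}|^{2}=\frac{\xi_{i}^{2}}{\xi_{j}^{2}}|t_{ij}|^{2}\leq\rho_{k}|t_{ij}|^{2},\qquad
|\alpha_{ji}|^{2}=\frac{\xi_{j}^{2}}{\xi_{i}^{2}}|t_{ji}|^{2}\geq\rho_{k}|t_{ji}|^{2}.
\end{eqnarray*}
Using (a) we find $k\leq\Phi_{k}\leq\rho_{k}\Psi_{k}\leq\rho_{k}\tau_{k}=k-u_{k}$, which contradicts \eref{signs}.

The fourth sum in \eref{identity} now forces $\Phi_{k}=k$ and $\Psi_{k}=\tau_{k}$ for all $k\leq q$. By (a)--(c) these relations give
\begin{eqnarray}
\fl |\alpha_{k+1,k}|^{2}=k,\quad |t_{k+1,k}|^{2}=\tau_{k}\quad(k<q),\qquad \sum_{i>q}|\alpha_{iq}|^{2}+\varepsilon_{q}=q.
\end{eqnarray}
Inserting them in \eref{energy} yields $\lambda\|\xi\|^{2}\geq\xi^{\rm T}J\xi$. Thus $\xi$ is proportional to $y$, and $q=n$.

By (b) and (c), the matrix of $T$ in the basis $v_{k}$ is then upper bidiagonal. After a change of phases it equals $T_{\tau}+\mathrm{diag}(\mu_{1},\dots,\mu_{n})$. The diagonal entries of $[T,T^{\dagger}]$ in this basis are $\Psi_{k}-\Psi_{k-1}=b_{k}$, with $\Psi_{0}=0$. They exhaust $\Tr([T,T^{\dagger}]^{2})=\sum_{k}b_{k}^{2}$, so the off-diagonal entries vanish. The $(k,k+1)$ entry is $\sqrt{\tau_{k}}\,(\bar{\mu}_{k+1}-\bar{\mu}_{k})$. Hence all the $\mu_{k}$ are equal, and (ii) is proved.

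\subsection{The Range of the Gap}

Let $v$ be a unit vector with $Tv=\mu v$, and let $\phi$ be the normalized coherent state with $a\phi=\bar{\mu}\phi$. For $f=\phi\otimes v$ we have $\|(a^{\dagger}-T)f\|=\|(a^{\dagger}-\mu)\phi\|=1$, so $\Delta(T)\leq1$. If $\Delta(T)=1$, then $h_{F}f=f$. On the other hand
\begin{eqnarray}
h_{F}f=f+(a^{\dagger}-\mu)\phi\otimes(\bar{\mu}-T^{\dagger})v.
\end{eqnarray}
Every eigenvector $v$ of $T$ would therefore be an eigenvector of $T^{\dagger}$. Passing to $v^{\perp}$, which is invariant under both matrices, and iterating, we would find that $T$ is normal. This was excluded, so the proof of (i) is complete.

For (iii) we may assume that the commutator is $\mathrm{diag}(b_{1},\dots,b_{n})$ in the standard basis $v_{k}$. Close the shift $T_{\tau}$ into a cycle by setting, for $\nu\geq0$,
\begin{eqnarray}
T(\nu)\,v_{k+1}=\sqrt{\tau_{k}+\nu}\;v_{k},\qquad 1\leq k\leq n,\qquad v_{n+1}=v_{1}.
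\end{eqnarray}
These matrices are traceless, they all have the prescribed commutator, and $T(0)=T_{\tau}$. If $U$ is the unitary cyclic shift, then $\|T(\nu)-\sqrt{\nu}\,U\|\to0$ as $\nu\to\infty$, while $\Delta(\sqrt{\nu}\,U)=1$. By \eref{Lipschitz}, $\Delta(T(\nu))$ is a continuous function which starts at $\lambda(\tau)$ and tends to $1$. This proves (iii).

\section{Extremal Backgrounds}

According to \eref{Jform}, $J=C^{\rm T}C$, where $C$ is upper bidiagonal with $C_{kk}=\sqrt{k}$ and $C_{k,k+1}=-\sqrt{\tau_{k}}$. Its inverse is upper triangular, with the non-negative entries
\begin{eqnarray}
(C^{-1})_{ik}=\Big(\frac{\tau_{i}\tau_{i+1}\cdots\tau_{k-1}}{i(i+1)\cdots k}\Big)^{1/2},\qquad i\leq k,
\end{eqnarray}
where an empty product equals $1$. Since $1/\lambda=\|C^{-1}\|^{2}$, the function $\lambda(\tau)$ is non-increasing in each $\tau_{k}$. Comparing the norm with a single entry and with the Hilbert--Schmidt norm gives
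\begin{eqnarray}
\frac{\tau_{1}\cdots\tau_{n-1}}{n!}\leq\frac{1}{\lambda(\tau)}\leq\sum_{1\leq i\leq k\leq n}\frac{\tau_{i}\cdots\tau_{k-1}}{i(i+1)\cdots k}.\label{explicit}
\end{eqnarray}
When $B\to0$ at fixed $W_{i}$, each $\tau_{k}$ with $0<k<n$ grows like $1/B$, and the ratio of the two bounds tends to $1$. The smallest possible gap is then asymptotic to $\hbar\omega_{c}\,n!/(\tau_{1}\cdots\tau_{n-1})$, which is proportional to $B^{n}$.

The rest of the spectrum of the extremal background follows from a conserved excitation number, as in the Jaynes--Cummings model. For $T=T_{\tau}$ and each integer $\ell\geq1-n$, the operator $h_{F}$ preserves the span of the states $|k+\ell-1\rangle\otimes v_{k}$ with $\max(1,1-\ell)\leq k\leq n$. There it acts as the symmetric tridiagonal matrix
\begin{eqnarray}
J^{(\ell)}_{kk}=k+\ell+\tau_{k-1},\qquad J^{(\ell)}_{k,k+1}=-\sqrt{(k+\ell)\tau_{k}}.\label{blocks}
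\end{eqnarray}
These blocks exhaust ${\cal F}\otimes\mathbb{C}^{n}$, and the gap lies in the block $J^{(0)}=J$.

\subsection{A Bound Independent of the Representation}

The strength of the non-abelian field may be measured by the single number
\begin{eqnarray}
s=\frac{\Tr|G-B\mathbb{I}|}{2B}=\max_{k}\tau_{k}.
\end{eqnarray}
Write $\lambda_{n}(s)$ for the value of $\lambda$ at $\tau_{1}=\dots=\tau_{n-1}=s$. By \eref{main} and monotonicity, $\Delta(T)\geq\lambda_{n}(s)$. Equality holds when $T$ is $\sqrt{s}$ times the nilpotent Jordan block. In that case $Q$ is, up to normalization, the nearest-neighbour continuum Hamiltonian of rhombohedral $n$-layer graphene \cite{Min}.

For these values of $\tau_{k}$, the matrix $J$ is the compression to the first $n$ Fock states of
\begin{eqnarray}
J_{\infty}=(a-\sqrt{s})(a^{\dagger}-\sqrt{s})-s|0\rangle\langle0|.
\end{eqnarray}
Finite combinations of Fock states form a core for this operator. Hence $\lambda_{n}(s)$ decreases, as $n\to\infty$, to the lowest eigenvalue $\lambda_{\infty}(s)<1$ of $J_{\infty}$. The first term of $J_{\infty}$ is a displaced oscillator with eigenvalues $k+1$, on whose eigenstates $|0\rangle$ has the weights $\rme^{-s}s^{k}/k!$. The second term has rank one. A number $E<1$ is therefore an eigenvalue exactly when
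\begin{eqnarray}
\fl s\,\rme^{-s}\sum_{k\geq0}\frac{s^{k}}{k!\,(k+1-E)}=1,\qquad\mbox{or equivalently}\qquad E\sum_{l\geq1}\frac{s^{l}}{l!\,(l-E)}=1.\label{secular}
\end{eqnarray}
The left hand side of the last equation is non-positive for $E\leq0$ and increases from $0$ to $\infty$ on $(0,1)$. Thus $\lambda_{\infty}(s)$ is its unique root in $(0,1)$. Using $1-E\leq l-E<l+1$, with the first inequality strict for $l\geq2$, we find
\begin{eqnarray}
\rme^{-s}<\lambda_{\infty}(s)<\frac{s}{\rme^{s}-1-s}.
\end{eqnarray}
Consequently, for every gauge group and every representation,
\begin{eqnarray}
\hbar\omega_{c}\Delta(T)\geq\hbar\omega_{c}\lambda_{\infty}(s)>\hbar\omega_{c}\exp\Big(-\frac{\Tr|G-B\mathbb{I}|}{2B}\Big),\label{universal}
\end{eqnarray}
and $\lambda_{\infty}(s)$ is the largest function of $s$ alone for which the first inequality holds.

\subsection{Arbitrary Isospin}

Take $K=\mathrm{SU}(2)$ in the representation of isospin $j\geq1/2$, so that $n=2j+1$. The generators obey $[S_{1},S_{2}]=\rmi S_{3}$, and $S_{\pm}=S_{1}\pm\rmi S_{2}$. After a global gauge rotation, any non-abelian background \eref{potential} has $G=B(\mathbb{I}+2\kappa S_{3})$ with $\kappa>0$. Hence
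\begin{eqnarray}
\tau_{k}=\kappa\,k(n-k),
\end{eqnarray}
and $T_{\tau}=\sqrt{\kappa}\,S_{-}$ in the basis of increasing $S_{3}$. The extremal matrix is thus itself an SU(2) potential. Furthermore the potentials
\begin{eqnarray}
T=\sqrt{\kappa}\,(\cosh\theta\,S_{-}+\sinh\theta\,S_{+})=\sqrt{\kappa}\,(\rme^{\theta}S_{1}-\rmi\rme^{-\theta}S_{2})\label{RD}
\end{eqnarray}
all have the same field strength, and their distance from the hermitian matrices tends to zero as $\theta\to\infty$. By \eref{Lipschitz} and \eref{main}, the gaps of the SU(2) backgrounds with this field strength fill exactly the interval $[\lambda(\tau),1)$. At large $\kappa$, \eref{explicit} gives
\begin{eqnarray}
\lambda\sim\frac{2j+1}{(2j)!}\,\kappa^{-2j}.
\end{eqnarray}
For $j=1$, $\lambda$ is the smallest root of $\lambda^{3}-(6+4\kappa)\lambda^{2}+(11+8\kappa+4\kappa^{2})\lambda-6$.

For $j=1/2$ the family \eref{RD} is the supersymmetric Rashba--Dresselhaus model of Ref.~\cite{Tomka}, and we obtain
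\begin{eqnarray}
\frac{1}{2}\Big(3+\kappa-\sqrt{(3+\kappa)^{2}-8}\Big)\leq\Delta(T)<1.
\end{eqnarray}
By (ii), the minimum is reached in this family only at $\theta=0$, where $T$ is nilpotent. Up to a gauge rotation this is the model of Ref.~\cite{FGAD}, whose coupling $\beta$ is related to ours by $\kappa=2\hbar\beta^{2}/B$. As a check, the blocks \eref{blocks} with $N=\ell+1$ have the eigenvalues
\begin{eqnarray}
N+\frac{1+\kappa}{2}\pm\sqrt{\Big(N+\frac{1+\kappa}{2}\Big)^{2}-N(N+1)},
\end{eqnarray}
with only the upper sign for $N=0$. These are the levels found there. The lower sign at $N=0$ gives zero, and corresponds to the second of the two zero modes \eref{zeromodes}.

\section{Conclusion}

For the backgrounds \eref{potential}, the field strength confines the supersymmetric gap, in units of $\hbar\omega_{c}$, to the interval $[\lambda(\tau),1)$. The lower end is attained only by a weighted shift, and it stays positive when the field strength is indefinite. The whole interval is realized for the defining representation of SU($n$) and for every non-trivial irreducible representation of SU(2).

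For other representations the inequality and the criterion for equality remain valid, but the weighted shift need not belong to the complexified Lie algebra. The minimum over that smaller set of potentials is not determined here. A natural candidate for the minimizer is a linear combination of simple root vectors.

\appendix
\section{Inhomogeneous abelian field}

Replace the first term of \eref{potential} by any smooth abelian potential whose field satisfies $B(x)\geq B>0$. Keep the definitions \eref{aT} with the constant $B$, and compute $\tau$ from the eigenvalues of $[T,T^{\dagger}]=\rmi[W_{1},W_{2}]/(\hbar B)$. Now $[a,a^{\dagger}]=B(x)/B$, so that
\begin{eqnarray}
\|a^{\dagger}e\|^{2}-\|ae\|^{2}\geq\|e\|^{2},\qquad e\in C_{c}^{\infty}(\mathbb{R}^{2}).
\end{eqnarray}
In Sections 3.2 and 3.3 the commutation relation was used only to obtain $\Phi_{k}\geq k$, and this inequality still holds. Since the Schmidt vectors of $f\in C_{c}^{\infty}(\mathbb{R}^{2})\otimes\mathbb{C}^{n}$ may be taken in $C_{c}^{\infty}(\mathbb{R}^{2})$, the same proof gives $\|(a^{\dagger}-T)f\|^{2}\geq\lambda(\tau)\|f\|^{2}$ for all such $f$.

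A Dirac operator on the plane with a smooth hermitian potential is essentially self-adjoint on smooth functions of compact support \cite{Chernoff}. Hence $h_{F}\geq\lambda(\tau)$. As $h_{B}$ and $h_{F}$ have the same spectrum away from zero, $H$ has no spectrum in the interval $(0,\hbar\omega_{c}\lambda(\tau))$, whatever the profile of $B(x)$.

\section{Potentials of prescribed norm}

The main result also gives the optimal bound in terms of the size of the potential. For every $n\times n$ matrix $T$,
\begin{eqnarray}
\Delta(T)\geq\lambda_{n}(\|T\|^{2}),\label{normbound}
\end{eqnarray}
with equality for multiples of the nilpotent Jordan block. In the Bargmann representation $a^{\dagger}$ is multiplication by $z$, and \eref{normbound} is a counterpart, for the pencil $z-T$, of the Newman--Shapiro lower bound for multiplication by a scalar polynomial \cite{NS}.

Monotonicity alone does not give \eref{normbound}, since $\tau_{k}$ may exceed $\|T\|^{2}$. We first replace $T$ by a restriction of the backward shift, a standard device in extremal problems for contractions \cite{Ptak}. Fix $r>\|T\|$, and put $Z=T/r$ and $D=(\mathbb{I}-Z^{\dagger}Z)^{1/2}$. For an orthonormal basis $v_{i}$ define the maps
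\begin{eqnarray}
V_{i}:\mathbb{C}^{n}\to\ell^{2},\qquad V_{i}v=\big(\langle v_{i},DZ^{k}v\rangle\big)_{k\geq0}.
\end{eqnarray}
The sum $\sum_{k}\|DZ^{k}v\|^{2}$ telescopes to $\|v\|^{2}$, so $\sum_{i}V_{i}^{\dagger}V_{i}=\mathbb{I}$. Moreover $V_{i}Z=LV_{i}$, where $L(c_{0},c_{1},\dots)=(c_{1},c_{2},\dots)$.

Let $\chi$ be the characteristic polynomial of $Z$. By the Cayley--Hamilton theorem, each $V_{i}$ takes its values in the $L$-invariant space ${\cal K}=\ker\chi(L)\subset\ell^{2}$. This space has dimension $n$, because it is defined by a recursion of order $n$ whose characteristic roots lie inside the unit disc. Let $T_{0}$ be the restriction of $rL$ to ${\cal K}$.

Since $\|Lc\|^{2}=\|c\|^{2}-|c_{0}|^{2}$, we have $T_{0}^{\dagger}T_{0}=r^{2}(\mathbb{I}-\eta\eta^{\dagger})$, where $\eta$ is the projection of $(1,0,0,\dots)$ onto ${\cal K}$ and $\|\eta\|\leq1$. Together with $T_{0}T_{0}^{\dagger}\leq r^{2}\mathbb{I}$ this gives
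\begin{eqnarray}
[T_{0},T_{0}^{\dagger}]\leq r^{2}\eta\eta^{\dagger}.
\end{eqnarray}
All the sums $\tau_{k}$ of $T_{0}$ are therefore at most $r^{2}$. By \eref{main} and monotonicity $\Delta(T_{0})\geq\lambda_{n}(r^{2})$, an inequality which is trivial if $T_{0}$ is normal. Finally, $V_{i}T=T_{0}V_{i}$ gives
\begin{eqnarray}
\fl \|(a^{\dagger}-T)f\|^{2}=\sum_{i}\|(a^{\dagger}-T_{0})V_{i}f\|^{2}\geq\lambda_{n}(r^{2})\sum_{i}\|V_{i}f\|^{2}=\lambda_{n}(r^{2})\|f\|^{2}.
\end{eqnarray}
Letting $r$ decrease to $\|T\|$ proves \eref{normbound}.

\end{document}
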